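# Smallest Joint Confidence Regions for Multiple Average Treatment Effects in Randomized Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The randomization covariance of a difference in means is not identified. For one outcome, Neyman gave the sharp upper bound based on the variances in the two arms. For several outcomes, a sharp bound in the positive semidefinite order generally does not exist, and joint inference uses a cruder matrix. We determine the smallest asymptotic volume of a valid joint confidence region, in the minimax sense, for every pair of positive definite outcome covariance matrices. Under an explicit condition, the optimal region is a Wald ellipsoid built from the matrix geometric mean of the two sample covariances, with the usual chi-square critical value. In a balanced design at the 95% level, the condition holds in every dimension if treatment changes the variance of each linear combination of outcomes by a factor of at most 6.8. The optimal matrix is not a conservative covariance estimator, and its validity follows from a new comparison inequality for weighted chi-square sums. A simple modification is valid without the condition and is always contained in the conventional ellipsoid. Wald ellipsoids based on conservative matrices can require almost twice as many units to reach the same volume.

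**Keywords:** design-based inference, matrix geometric mean, multiple outcomes, partial identification, variance bounds

## 1 Introduction

Randomization-based inference has faced an identification problem since Neyman (1923). The variance of the difference in means depends on the covariance between two potential outcomes that are never observed together. Neyman offered two upper bounds. One gives the conventional variance estimator. The other, obtained from the Cauchy–Schwarz inequality, is sharp given the variances in the two arms. Later work has refined these bounds and extended them to other estimators and designs (Robins, 1988; Aronow, Green and Lee, 2014; Harshaw, Middleton and Sävje, 2021; Mikhaeil and Green, 2024). These refinements concern the variance of a scalar estimator.

Most experiments record several outcomes. The standard joint confidence region is a Wald ellipsoid based on the matrix version of Neyman's cruder bound (Li and Ding, 2017; Ding, Feller and Miratrix, 2019). This matrix is *conservative*: it exceeds the true covariance in the positive semidefinite order. The limit of the Wald statistic is then a weighted sum of chi-square variables with all weights at most one, so the chi-square critical value is valid (Wu and Ding, 2021; Jiang, Imai and Malani, 2023). Extensions to other test statistics use the same ordering (Cohen and Fogarty, 2022; Fogarty, 2026).

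This leaves two questions that, to our knowledge, have not been answered. What is the multivariate counterpart of Neyman's sharp bound? How small can a valid joint confidence region be? We answer both for completely randomized experiments with two arms.

There are three main results. First, we prove a chi-square comparison inequality that allows some weights to exceed one. Second, we use it to construct a closed-form confidence ellipsoid that is asymptotically valid under arbitrary effect heterogeneity and is contained in the conventional ellipsoid. Third, we characterize the minimax volume among valid regions of any shape and show that our ellipsoid attains it under an explicit condition on the two covariance matrices. We also show that some such condition is necessary.

The closest earlier work on the geometry of this problem comes from control and data fusion. There, the best conservative matrices under unknown cross-correlation are given by covariance intersection (Reinhardt et al., 2015; see also Kahan, 1968). The matrix that we propose describes the largest ellipsoid inscribed in a sum of two ellipsoids (Chernousko, 1994). What is new here is that this inner approximation has guaranteed coverage. Bock et al. (1987) and Székely and Bakirov (2003) compare weighted chi-square sums with equal total weight. Our inequality instead trades a loss of total weight against dispersion of the weights.

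Section 2 gives an example, and Section 3 describes the design. Section 4 states the results, Section 5 evaluates them numerically, and Section 6 discusses their limits. The appendix contains the proofs.

## 2 A Motivating Example

Consider a balanced experiment with $N$ units and two approximately jointly normal outcomes. Both outcomes have variance one in each arm. Their correlation is $0.6$ under treatment and $-0.6$ under control.

The conventional covariance estimate is about $4I/N$. The scalar refinements give no gain for either outcome, because each has the same centered distribution in both arms. Indeed, either estimated effect can have variance exactly $4/N$. We will also see that no conservative matrix has a smaller determinant.

Nevertheless, the 95% Wald ellipse based on $3.6I/N$ is asymptotically valid for every joint distribution of the potential outcomes, and no valid region is smaller. Any joint distribution that raises the variance above $3.6/N$ in one direction must lower it by more in another.

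## 3 Experimental Design and the Identified Set

### 3.1 Assumptions

Unit $i=1,\ldots,N$ has fixed potential outcomes $Y_i(1),Y_i(0)\in\mathbb R^d$, where $d\ge2$ is fixed. Let $\bar Y(z)$ be their population means. The estimand is $\tau=\bar Y(1)-\bar Y(0)$.

**Assumption 1 (Complete Randomization).** *A uniformly chosen set of $N_1$ units is treated. The other $N_0=N-N_1$ units are controls.*

Let $\hat\tau$ be the difference in observed means, let $\hat S_z$ be the sample covariance matrix in arm $z$, and put $p_z=N_z/N$. Write $S_{1,N}$ and $S_{0,N}$ for the finite-population covariance matrices, and $C_N$ for the cross-covariance of $Y_i(1)$ and $Y_i(0)$. All three have divisor $N-1$.

**Condition 1.** *As $N\to\infty$, for $z=0,1$:*

*(a) $p_z\to q_z\in(0,1)$;*

*(b) $S_{z,N}\to S_z$, where $S_z$ is positive definite;*

*(c) $\max_i\|Y_i(z)-\bar Y(z)\|^2/N\to0$.*

Nothing is assumed about $C_N$.

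### 3.2 The possible covariance matrices

The randomization covariance is (Li and Ding, 2017)
$$N\operatorname{cov}(\hat\tau)=\frac{p_0}{p_1}S_{1,N}+\frac{p_1}{p_0}S_{0,N}+C_N+C_N^\top .$$
Put $A=(q_0/q_1)S_1$ and $B=(q_1/q_0)S_0$. The possible limits form the compact convex set
$$\mathcal S=\left\{A+B+C+C^\top:\ \begin{pmatrix}A&C\\C^\top&B\end{pmatrix}\succeq0\right\}.$$
Equivalently, $\mathcal S$ consists of the matrices $\operatorname{cov}(\eta_1+\eta_0)$ with $\operatorname{cov}(\eta_1)=A$ and $\operatorname{cov}(\eta_0)=B$. Every member occurs as a limit, for example for populations drawn from a suitable normal distribution.

For real $x,y$ and $w\in(0,1)$,
$$(x+y)^2\le \frac{x^2}{w}+\frac{y^2}{1-w}.\tag{1}$$
Taking $w=q_0$ shows that every $\Sigma\in\mathcal S$ satisfies $\Sigma\preceq V$, where
$$V=\frac A{q_0}+\frac B{q_1}=\frac{S_1}{q_1}+\frac{S_0}{q_0}$$
is the conventional matrix.

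### 3.3 The geometric mean matrix

The geometric mean of two positive definite matrices is $A\#B=B^{1/2}(B^{-1/2}AB^{-1/2})^{1/2}B^{1/2}$ (Bhatia, 2007). Define
$$G=A+B+2A\#B=V-(S_1+S_0-2S_1\#S_0).$$
For a scalar outcome this is Neyman's sharp bound.

Let $r_1,\ldots,r_d$ be the eigenvalues of $S_0^{-1}S_1$, and set
$$u_i=\frac{q_0\sqrt{r_i}}{q_0\sqrt{r_i}+q_1},\qquad U=\operatorname{diag}(u_i).$$
There is an orthogonal $O$ such that $B^{-1/2}AB^{-1/2}=OU^2(I-U)^{-2}O^\top$. With $L=B^{1/2}O(I-U)^{-1}$, we obtain
$$A=LU^2L^\top,\quad B=L(I-U)^2L^\top,\quad A\#B=LU(I-U)L^\top,\quad G=LL^\top.\tag{2}$$
In particular $G\in\mathcal S$: take $\eta_1=LU\xi$ and $\eta_0=L(I-U)\xi$ with $\xi\sim N(0,I)$.

We will repeatedly use the function
$$k(u,w)=\frac{u^2}{w}+\frac{(1-u)^2}{1-w}-1=\frac{(u-w)^2}{w(1-w)}.$$
By (2), $V=L\operatorname{diag}\{1+k(u_i,q_0)\}L^\top$. Let $u_+$ and $u_-$ be the largest and smallest of the $u_i$, and define
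$$\Gamma=\tfrac12\{k(u_+,u_-)+k(u_-,u_+)\}.$$
This index measures how far $S_1$ and $S_0$ are from being proportional. It vanishes exactly when they are proportional.

## 4 Optimal Joint Confidence Regions

Fix $\alpha\in(0,1/3]$. Let $t$ be the $1-\alpha$ quantile of $\chi^2_d$, and let $f_d$ be the $\chi^2_d$ density. Write $\omega$ for the volume of $\{x\in\mathbb R^d:\|x\|^2\le t\}$. Define
$$a=\frac{t f_d(t)}{\alpha},\qquad \kappa=\frac{2(a-1)}{d+2}.$$
Lemma S1 shows that $\kappa>0$ and that $\kappa=O(d^{-1/2})$ for fixed $\alpha$.

### 4.1 Conservative matrices

We first record what conservative matrices can achieve. The following is a form of the known optimality of covariance intersection (Kahan, 1968; Reinhardt et al., 2015). We include a proof for completeness.

**Proposition 1 (Cost of Conservativeness).** *If $V'\succeq\Sigma$ for all $\Sigma\in\mathcal S$, then $V'\succeq A/w+B/(1-w)$ for some $w\in(0,1)$. Consequently,*
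$$\frac{\det V'}{\det G}\ \ge\ \min_{0<w<1}\prod_{i=1}^d\{1+k(u_i,w)\}.$$
*The right side exceeds one unless $S_1$ and $S_0$ are proportional.*

Thus $G$ is not conservative outside the proportional case, and a Wald statistic based on $G$ can have limiting weights greater than one.

### 4.2 A chi-square comparison inequality

The next theorem gives a condition under which such weights are harmless.

**Theorem 1 (Chi-Square Comparison).** *Let $\xi_1,\ldots,\xi_d$ be independent standard normal variables. Suppose that $0\le\lambda_i<1+1/\kappa$ for all $i$ and*
$$\sum_{i=1}^d\frac{\lambda_i-1}{1-\kappa(\lambda_i-1)}\le0.\tag{3}$$
*Then $\Pr(\sum_i\lambda_i\xi_i^2>t)\le\alpha$.*

Conservativeness makes every term of (3) nonpositive. The theorem requires this only of their sum.

### 4.3 The proposed region

Define
$$s=\frac1{\max(1,\kappa\Gamma)},\qquad M=sG+(1-s)V.\tag{4}$$
Then $G\preceq M\preceq V$, and $M=G$ whenever $\kappa\Gamma\le1$.

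**Theorem 2 (Coverage over the Identified Set).** *If $\Sigma\in\mathcal S$ and $\eta\sim N(0,\Sigma)$, then $\Pr(\eta^\top M^{-1}\eta>t)\le\alpha$.*

Replacing $(S_1,S_0,q_1,q_0)$ by $(\hat S_1,\hat S_0,p_1,p_0)$ in (4) gives
$$\hat M=\frac{\hat S_1}{p_1}+\frac{\hat S_0}{p_0}-\hat s\,\bigl(\hat S_1+\hat S_0-2\hat S_1\#\hat S_0\bigr).$$
The last term is omitted if either sample covariance matrix is singular. The proposed region is
$$\hat{\mathcal E}=\{\hat\tau+N^{-1/2}\hat M^{1/2}x:\ \|x\|^2\le t\}.$$

**Theorem 3 (Asymptotic Validity).** *The region $\hat{\mathcal E}$ is always contained in the conventional Wald ellipsoid. Under Assumption 1 and Condition 1,*
$$\liminf_{N\to\infty}\Pr(\tau\in\hat{\mathcal E})\ge1-\alpha,\qquad N^{d/2}\,\mathbb E\operatorname{vol}(\hat{\mathcal E})\to\omega(\det M)^{1/2}.$$

The associated test of $\tau=\tau_0$ therefore rejects whenever the conventional Wald test does. Projections of $\hat{\mathcal E}$ give simultaneous intervals for all linear combinations of $\tau$. The diagonal entries of $\hat M$ are not variance bounds, however, and should not be used for unadjusted marginal intervals.

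### 4.4 Minimax volume

Fix the arm sizes and the limits $S_1,S_0$. Let $\mathcal P$ be the set of population sequences satisfying Condition 1 with these limits. A region $\mathcal R_N$ may depend in any jointly measurable way on the assignments, the observed outcomes and auxiliary randomness. We call it *valid* if $\liminf\Pr(\tau\in\mathcal R_N)\ge1-\alpha$ along every sequence in $\mathcal P$.

Call a measurable function $\phi:\mathbb R^d\to[0,1]$ *feasible* if $\mathbb E\phi(\eta)\ge1-\alpha$ whenever $\eta\sim N(0,\Sigma)$ with $\Sigma\in\mathcal S$ nonsingular. Let
$$\nu=\inf\left\{\int\phi(x)\,dx:\ \phi\text{ feasible}\right\}.$$

**Theorem 4 (Minimax Volume).** *Suppose that Assumption 1 holds.*

*(a) For every valid region there is a sequence in $\mathcal P$ along which $\liminf N^{d/2}\,\mathbb E\operatorname{vol}(\mathcal R_N)\ge\nu$.*

*(b) For every $\epsilon>0$, some valid region satisfies $N^{d/2}\,\mathbb E\operatorname{vol}(\mathcal R_N)\le\nu+\epsilon$ for all populations.*

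*(c) We have $\omega(\det G)^{1/2}\le\nu\le\omega(\det M)^{1/2}$. In particular, if $\kappa\Gamma\le1$, then*
$$\nu=\omega\,\det\!\left(\frac{q_0}{q_1}S_1+\frac{q_1}{q_0}S_0+2S_1\#S_0\right)^{1/2},$$
*and $\hat{\mathcal E}$ attains this value along every sequence in $\mathcal P$.*

The competitors in (a) may use the limits $S_1$ and $S_0$. The region constructed for (b) does so, and it is randomized. The ellipsoid $\hat{\mathcal E}$ uses only the data.

### 4.5 When the closed form fails

The condition in Theorem 4(c) cannot simply be dropped. Define
$$\kappa_0=\frac{t-d-2}{2(d+2)},\qquad \Gamma_0=\frac{2(u_+-u_-)^2}{u_+(1-u_+)+u_-(1-u_-)}.$$

**Theorem 5 (Necessity of a Restriction).** *If $\kappa_0\Gamma_0>1$, then $\Pr(\eta^\top G^{-1}\eta>t)>\alpha$ for some nonsingular $\Sigma\in\mathcal S$ and $\eta\sim N(0,\Sigma)$. Moreover, $\nu>\omega(\det G)^{1/2}$.*

We have $\Gamma_0=\Gamma$ when $u_++u_-=1$. Also, $\kappa_0$ is of exact order $d^{-1/2}$ by the central limit theorem. In this symmetric case, therefore, the closed form holds up to values of $\Gamma$ of order $\sqrt d$, and this order cannot be improved.

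## 5 Numerical Illustration

Take $\alpha=0.05$ and a balanced design. Suppose that $S_0/R\preceq S_1\preceq RS_0$, so that treatment changes the variance of every linear combination by a factor of at most $R$. Then
$$\Gamma\le R^{1/2}+R^{-1/2}-2,$$
with equality when the extreme eigenvalues $r_i$ are $R$ and $1/R$. Table 1 evaluates the resulting thresholds.

**Table 1.** Thresholds at the 95% level. The last row assumes that the extreme eigenvalues are $R$ and $1/R$.

| Number of outcomes $d$ | 2 | 3 | 4 | 5 | 10 | 20 | 50 | 100 |
|---|---|---|---|---|---|---|---|---|
| $\kappa$ | 0.998 | 1.001 | 0.973 | 0.937 | 0.778 | 0.600 | 0.401 | 0.288 |
| $G$ is valid and optimal for $R\le$ | 6.8 | 6.8 | 7.0 | 7.2 | 8.6 | 11.3 | 18.1 | 27.8 |
| $G$ is invalid for $R\ge$ | 35 | 29 | 28 | 28 | 32 | 43 | 74 | 123 |

Direct evaluation gives $\kappa\le1.002$ for $2\le d\le15$, and Lemma S1 gives $\kappa\le1$ for $d\ge16$. Hence $R\le6.8$ suffices in every dimension.

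To measure the gain, let half of the $r_i$ equal $R$ and the other half $1/R$. The logarithm of the product in Proposition 1 is convex in $\log\{w/(1-w)\}$ and symmetric under $w\mapsto1-w$. It is therefore minimized at $w=1/2$, so $V$ has the smallest determinant among conservative matrices. Moreover,
$$V=\left\{1+\left(\frac{\sqrt R-1}{\sqrt R+1}\right)^2\right\}G.$$
The factor in braces is the ratio of sample sizes that the two Wald ellipsoids need to reach the same volume. It approaches two as $R\to\infty$, and each $R$ satisfies $\kappa\Gamma\le1$ once $d$ is large. The gain over the best conservative matrix never exceeds two, because $2(A+B)$ is conservative and $2(A+B)\preceq2G$.

The example of Section 2 has $R=4$, $\Gamma=1/2$ and $S_1\#S_0=0.8I$. Thus $M=G=3.6I$, whereas $V=4I$. With ten uncorrelated pairs of such outcomes, the proposed region has $0.9^{10}\approx35\%$ of the conventional volume.

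## 6 Concluding Remarks

The multivariate counterpart of Neyman's sharp bound replaces the product of standard deviations by a matrix geometric mean. When $\kappa\Gamma\le1$, it gives the smallest valid region even though it does not bound the covariance.

Three questions remain. First, when $\kappa\Gamma>1$, we characterize the minimax volume but have no closed form for it, and we claim only validity for $\hat{\mathcal E}$. The exact threshold between Theorems 4(c) and 5 is also undetermined. Second, our optimality is over populations with given covariance matrices. For particular non-normal marginal distributions, further gains may be possible, as Aronow, Green and Lee (2014) show for one outcome. Third, stratified and multi-arm designs lead to other sets $\mathcal S$. Theorem 1 does not depend on the design and may be useful there.

## References

Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. *Annals of Statistics* 42, 850–871.

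Bhatia, R. (2007). *Positive Definite Matrices*. Princeton University Press.

Bock, M. E., Diaconis, P., Huffer, F. W. and Perlman, M. D. (1987). Inequalities for linear combinations of gamma random variables. *Canadian Journal of Statistics* 15, 387–395.

Chernousko, F. L. (1994). *State Estimation for Dynamic Systems*. CRC Press.

Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. *Journal of the Royal Statistical Society, Series B* 84, 295–320.

Ding, P., Feller, A. and Miratrix, L. (2019). Decomposing treatment effect variation. *Journal of the American Statistical Association* 114, 304–317.

Fogarty, C. B. (2026). Gaussian comparison above the median. arXiv:2607.06874.

Harshaw, C., Middleton, J. A. and Sävje, F. (2021). Optimized variance estimation under interference and complex experimental designs. arXiv:2112.01709.

Jiang, Z., Imai, K. and Malani, A. (2023). Statistical inference and power analysis for direct and spillover effects in two-stage randomized experiments. *Biometrics* 79, 2370–2381.

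Kahan, W. (1968). Circumscribing an ellipsoid about the intersection of two ellipsoids. *Canadian Mathematical Bulletin* 11, 437–441.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. *Journal of the American Statistical Association* 112, 1759–1769.

Mikhaeil, J. M. and Green, D. P. (2024). Sharp bounds on the variance of general regression adjustment in randomized experiments. arXiv:2411.00191.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in *Statistical Science* 5 (1990), 465–472.

Pratt, J. W. (1961). Length of confidence intervals. *Journal of the American Statistical Association* 56, 549–567.

Reinhardt, M., Noack, B., Arambel, P. O. and Hanebeck, U. D. (2015). Minimum covariance bounds for the fusion under unknown correlations. *IEEE Signal Processing Letters* 22, 1210–1214.

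Robins, J. M. (1988). Confidence intervals for causal parameters. *Statistics in Medicine* 7, 773–785.

Székely, G. J. and Bakirov, N. K. (2003). Extremal probabilities for Gaussian quadratic forms. *Probability Theory and Related Fields* 126, 184–202.

Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. *Journal of the American Statistical Association* 116, 1898–1913.

Yuan, Y. (1990). On a subproblem of trust region algorithms for constrained optimization. *Mathematical Programming* 47, 53–63.

# Supplementary Appendix

## S1 Proofs of the Results

### S1.1 Proof of Proposition 1

We use the lemma of Yuan (1990): if the maximum of two real quadratic forms is nonnegative everywhere, then some convex combination of the two forms is positive semidefinite.

Since $A+B\in\mathcal S$, the matrix $V'$ is positive definite. For $c\ne0$, let
$$C=\frac{Acc^\top B}{(c^\top Ac\cdot c^\top Bc)^{1/2}}.$$
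Then $A^{-1/2}CB^{-1/2}$ has operator norm one, so $C$ is allowed in the definition of $\mathcal S$. Hence
$$c^\top V'c\ge\{(c^\top Ac)^{1/2}+(c^\top Bc)^{1/2}\}^2.$$
If $x^\top A^{-1}x\le1$ and $y^\top B^{-1}y\le1$, the Cauchy–Schwarz inequality now gives $(x+y)(x+y)^\top\preceq V'$. By homogeneity, for all $x$ and $y$,
$$(x+y)^\top V'^{-1}(x+y)\le\max(x^\top A^{-1}x,\ y^\top B^{-1}y).$$
By Yuan's lemma, the maximum can be replaced by $w\,x^\top A^{-1}x+(1-w)\,y^\top B^{-1}y$ for a single $w\in[0,1]$. Setting $x=0$ or $y=0$ excludes the endpoints. Minimizing over $x$ and $y$ with a fixed sum gives
$$V'^{-1}\preceq\{A/w+B/(1-w)\}^{-1}.$$

The determinant bound follows from (2). The product diverges as $w$ tends to $0$ or $1$, so its minimum is attained. The minimum equals one only if all $u_i$ are equal. ∎

### S1.2 Proof of Theorem 1

We first bound the constant $a$.

**Lemma S1.** *With $\ell=\log(1/\alpha)$, we have $1<\ell\le a\le\sqrt{d\ell}+\ell$.*

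*Proof.* For $d\ge2$, the density $f_d$ is log-concave, so its hazard rate $h$ is nondecreasing. Thus $\ell=\int_0^th\le th(t)=a$. Also $\ell\ge\log3>1$.

Since $(xf_d)'=(d-x)f_d/2$, we have $\mathbb E(\chi^2_d-d\mid\chi^2_d>t)=2a$. For $0<v<1/2$, Jensen's inequality gives
$$2av\le\ell+\log\mathbb Ee^{v(\chi^2_d-d)}\le\ell+\frac{dv^2}{1-2v}.$$
Taking $1/v=2+\sqrt{d/\ell}$ proves the upper bound. ∎

The proof of the theorem has three steps. Let $\theta=\xi/\|\xi\|$, which is uniform on the unit sphere and independent of $\|\xi\|$. Put $W=\sum_i\lambda_i\theta_i^2$ and $g(w)=\Pr(w\chi^2_d>t)$. Then
$$\Pr\Bigl(\sum_i\lambda_i\xi_i^2>t\Bigr)=\mathbb Eg(W).\tag{S1}$$

*Step 1: a power majorant.* The density of $\log\chi^2_d$ is proportional to $\exp(dy/2-e^y/2)$, which is log-concave. Its survival function is therefore log-concave, so $y\mapsto\log g(e^y)$ is concave. At $y=0$ this function has value $\log\alpha$ and slope $a$. Hence $g(w)\le\alpha w^a$ for all $w\ge0$, and it suffices to prove $\mathbb EW^a\le1$.

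*Step 2: a rational majorant.* Put $n=d/2+1$ and $\beta=a-1=n\kappa>0$. We claim that
$$w^a-1\le\frac{a(w-1)}{\{1-\kappa(w-1)\}^{n}}\qquad(0\le w<1+1/\kappa).\tag{S2}$$
If $w=1+x$ with $x\ge0$, then
$$w^a-1\le ax(1+x)^\beta\le axe^{n\kappa x}\le ax(1-\kappa x)^{-n}.$$
If $w=1-y$ with $0\le y\le1$, then $(1-y)^\beta\le e^{-\beta y}\le(1+\beta y)^{-1}$. Therefore
$$w^a-1\le\frac{1-y}{1+\beta y}-1=-\frac{ay}{1+\beta y}\le-\frac{ay}{(1+\kappa y)^n},$$
where the last step uses $(1+\kappa y)^n\ge1+\beta y$. This proves (S2).

*Step 3: integration over the sphere.* For positive definite $D$,
$$\mathbb E(\theta^\top D\theta)^{-d/2}=(\det D)^{-1/2},$$
because both sides equal the volume of $\{x:x^\top Dx\le1\}$ divided by the volume of the unit ball. Apply this to $D=\operatorname{diag}\{1-v(\lambda_i-1)\}$, for which $\theta^\top D\theta=1-v(W-1)$. Differentiating at $v=\kappa$ gives
$$\mathbb E\frac{W-1}{\{1-\kappa(W-1)\}^{n}}=\frac1d\left[\prod_i\{1-\kappa(\lambda_i-1)\}^{-1/2}\right]\sum_i\frac{\lambda_i-1}{1-\kappa(\lambda_i-1)}.$$
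The right side is nonpositive by (3). Taking expectations in (S2) yields $\mathbb EW^a\le1$. ∎

### S1.3 Proof of Theorem 2

The following lemma limits the variance that a member of $\mathcal S$ can gain over $G$.

**Lemma S2.** *Let $\Sigma\in\mathcal S$ and $\tilde\Sigma=L^{-1}\Sigma L^{-\top}$. For every real $d\times d$ matrix $P$,*
$$\operatorname{tr}\{P(\tilde\Sigma-I)P^\top\}\le\sum_{i,j}P_{ji}^2\,k(u_i,u_j).$$

*Proof.* By (2), $\tilde\Sigma=\operatorname{cov}(x+y)$ for centered random vectors with $\operatorname{cov}(x)=U^2$ and $\operatorname{cov}(y)=(I-U)^2$. Apply (1) to the $j$th coordinates of $Px$ and $Py$, with $w=u_j$. Since both covariance matrices are diagonal,
$$\mathbb E\{(Px+Py)_j^2\}\le\sum_iP_{ji}^2\left\{\frac{u_i^2}{u_j}+\frac{(1-u_i)^2}{1-u_j}\right\}=\sum_iP_{ji}^2\{1+k(u_i,u_j)\}.$$
Sum over $j$ and subtract $\operatorname{tr}(PP^\top)$. ∎

We turn to the theorem. The function $k$ is nonnegative, convex in each argument, and zero on the diagonal. It therefore increases as either argument moves away from the other, which gives
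$$k(u_i,u_j)+k(u_j,u_i)\le2\Gamma\quad\text{for all }i,j.\tag{S3}$$

Let $v_i=1+k(u_i,q_0)$ and $m_i=s+(1-s)v_i\ge1$, so that $M=L\operatorname{diag}(m_i)L^\top$. Put $D=\operatorname{diag}(m_i^{-1/2})$ and $H=D\tilde\Sigma D-I$. Since $\Sigma\preceq V$,
$$H=sD(\tilde\Sigma-I)D+(1-s)D\{\tilde\Sigma-\operatorname{diag}(v_i)\}D\ \preceq\ sD(\tilde\Sigma-I)D.$$
Let $X$ be any symmetric matrix, and apply Lemma S2 with $P=XD$. Using $m_i\ge1$, (S3) and $s\Gamma\le1/\kappa$, we obtain
$$\operatorname{tr}(XHX)\le s\sum_{i,j}X_{ji}^2\,k(u_i,u_j)\le s\Gamma\sum_{i\ne j}X_{ij}^2\le\frac1\kappa\operatorname{tr}\{(X-I)^2\}.\tag{S4}$$

Let $h_1,\ldots,h_d$ be the eigenvalues of $H$. Choose $X$ with the same eigenvectors as $H$ and with arbitrary real eigenvalues $x_i$. Then (S4) becomes
$$\sum_i\left\{h_ix_i^2-\frac{(x_i-1)^2}{\kappa}\right\}\le0.$$
If some $h_i\ge1/\kappa$, the left side would tend to infinity with $x_i$. Hence $h_i<1/\kappa$ for every $i$. Taking $x_i=1/(1-\kappa h_i)$ gives
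$$\sum_i\frac{h_i}{1-\kappa h_i}\le0.$$

Finally, $\eta^\top M^{-1}\eta=\|DL^{-1}\eta\|^2$, and $DL^{-1}\eta\sim N(0,I+H)$. Theorem 1 applies with $\lambda_i=1+h_i\ge0$. ∎

### S1.4 Proof of Theorem 3

We use the following published result.

**Lemma S3 (Li and Ding, 2017, Theorem 5 and Proposition 3).** *Suppose that Assumption 1 and Condition 1 hold and that $C_N\to C$. Then $\sqrt N(\hat\tau-\tau)$ converges in distribution to $N(0,A+B+C+C^\top)$, and $\hat S_z\to S_z$ in probability for $z=0,1$.*

The containment follows from $M\preceq V$, applied to the sample quantities.

The matrices $C_N$ are bounded by the Cauchy–Schwarz inequality. Thus every subsequence has a further subsequence on which Lemma S3 applies, with limiting covariance $\Sigma\in\mathcal S$. The matrix in (4) is continuous in $(S_1,S_0,q_1)$, so $\hat M\to M$ in probability. Along the further subsequence,
$$N(\hat\tau-\tau)^\top\hat M^{-1}(\hat\tau-\tau)\ \xrightarrow{d}\ \eta^\top M^{-1}\eta,\qquad\eta\sim N(0,\Sigma).$$
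The limit has no atom at $t>0$, so Theorem 2 gives the coverage statement.

For the volume, $N^{d/2}\operatorname{vol}(\hat{\mathcal E})=\omega(\det\hat M)^{1/2}$. This variable is uniformly bounded, because $\hat M\preceq\hat S_1/p_1+\hat S_0/p_0$ and $(N_z-1)\hat S_z\preceq(N-1)S_{z,N}$. Its convergence in probability therefore implies convergence of its mean. ∎

### S1.5 Proof of Theorem 4

We begin with a compactness lemma.

**Lemma S4.** *Let $\phi_N:\mathbb R^d\to[0,1]$ satisfy $\liminf\mathbb E\phi_N(\eta)\ge1-\alpha$ for $\eta\sim N(0,\Sigma)$ and every nonsingular $\Sigma\in\mathcal S$. Then some feasible $\phi$ satisfies $\int\phi\le\liminf\int\phi_N$. In particular, the infimum defining $\nu$ is attained.*

*Proof.* Pass to a subsequence along which $\int\phi_N$ tends to its lower limit and $\phi_N$ converges weak-* in $L^\infty$ to some $\phi$ with $0\le\phi\le1$. Integration against normal densities shows that $\phi$ is feasible. Integration against indicators of growing balls gives the bound on $\int\phi$. ∎

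*Proof of (a).* We average over random populations and express expected volume as an integral of inclusion probabilities, as in Pratt (1961).

For each $C$ allowed in the definition of $\mathcal S$, let $\Pi_C$ be the law of the population
$$Y_i(z)=\mu_z+\varepsilon_i(z).$$
Here $\mu_1$ and $\mu_0$ are independent $N(0,I)$ vectors. Independently of them, the pairs $(\varepsilon_i(1),\varepsilon_i(0))$ are independent centered normal vectors with covariances $S_1,S_0$ and cross-covariance $C$. The assignment is independent of the population. Each unit reveals only one potential outcome, so the law of the data does not depend on $C$. The same is therefore true of
$$\psi_N(x)=\Pr\nolimits_{\Pi_C}(\hat\tau-N^{-1/2}x\in\mathcal R_N).$$

Let $\mathcal P_N$ be the set of populations of size $N$ such that, for $z=0,1$,
$$\|S_{z,N}-S_z\|\le\delta_N,\qquad\max_i\|Y_i(z)-\bar Y(z)\|^2/N\le\delta_N.$$
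If $\delta_N\to0$ slowly enough, then $\Pi_C(\mathcal P_N)\to1$. One sequence $\delta_N$ works for all $C$, because each restriction involves a single value of $z$. Any sequence of populations chosen from the sets $\mathcal P_N$ belongs to $\mathcal P$. Validity thus implies coverage of at least $1-\alpha-o(1)$ uniformly over $\mathcal P_N$, and hence
$$\liminf\Pr\nolimits_{\Pi_C}(\tau\in\mathcal R_N)\ge1-\alpha.\tag{S5}$$

Now fix $C$ such that $\Sigma=A+B+C+C^\top$ is nonsingular. Let $\bar\varepsilon_{z'}(z)$ be the mean of $\varepsilon_i(z)$ over the units in arm $z'$, and let $E$ collect these four means. Direct calculation gives
$$T_N:=\sqrt N(\hat\tau-\tau)=\sqrt N\bigl[p_0\{\bar\varepsilon_1(1)-\bar\varepsilon_0(1)\}+p_1\{\bar\varepsilon_1(0)-\bar\varepsilon_0(0)\}\bigr].$$
Thus $T_N$ is a function of $E$. It is centered normal with covariance $(p_0/p_1)S_1+(p_1/p_0)S_0+C+C^\top$, so it converges to $N(0,\Sigma)$ in total variation.

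By normality, $E$ is independent of the collection formed by the assignment, the deviations from the arm means, $(\mu_1,\mu_0)$ and the auxiliary randomness. It enters the data only through the observed means $\mu_z+\bar\varepsilon_z(z)$. Given $E$, replacing these means by $\mu_z$ changes the law of the data by at most $\|E\|$ in total variation, and $\mathbb E\|E\|=O(N^{-1/2})$. The joint law of $T_N$ and the data is therefore within $o(1)$ of the product of its marginals. Since $\tau=\hat\tau-N^{-1/2}T_N$,
$$\Pr\nolimits_{\Pi_C}(\tau\in\mathcal R_N)=\mathbb E\psi_N(\eta)+o(1),\qquad\eta\sim N(0,\Sigma).\tag{S6}$$

Using the law $\Pi_0$ with $C=0$, define
$$\phi_N(x)=\Pr\nolimits_{\Pi_0}(\hat\tau-N^{-1/2}x\in\mathcal R_N\text{ and the population lies in }\mathcal P_N).$$
Then $\sup_x|\phi_N(x)-\psi_N(x)|\to0$. By (S5) and (S6), Lemma S4 applies to $\phi_N$. By Fubini's theorem,
$$\int\phi_N\le N^{d/2}\sup_{\mathcal P_N}\mathbb E\operatorname{vol}(\mathcal R_N).$$
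The lower limit of the right side is therefore at least $\nu$. Choosing populations in $\mathcal P_N$ whose expected volumes approach these suprema, or exceed $\nu N^{-d/2}$, proves (a).

*Proof of (b).* Let $\phi$ be feasible with $\int\phi=\nu$. For $0<\delta<1$ and $\zeta\sim N(0,A+B)$, put
$$\phi^\delta(x)=\mathbb E\,\phi(\sqrt{1-\delta}\,x+\sqrt\delta\,\zeta).$$
This function is continuous, takes values in $[0,1]$, and has integral $(1-\delta)^{-d/2}\nu$. For any $\Sigma\in\mathcal S$, singular or not, the matrix $(1-\delta)\Sigma+\delta(A+B)$ is a nonsingular member of $\mathcal S$. Hence $\mathbb E\phi^\delta(\eta)\ge1-\alpha$ for $\eta\sim N(0,\Sigma)$.

Let $\upsilon$ be an independent uniform variable on $(0,1)$, and set
$$\mathcal R_N=\{\hat\tau-N^{-1/2}x:\ \phi^\delta(x)>\upsilon\}.$$
Its coverage is $\mathbb E\phi^\delta\{\sqrt N(\hat\tau-\tau)\}$. It is valid by Lemma S3 and the subsequence argument of Section S1.4. Its expected volume is $N^{-d/2}(1-\delta)^{-d/2}\nu$, and a small $\delta$ proves (b).

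*Proof of (c).* By Theorem 2, the indicator of $\{x:x^\top M^{-1}x\le t\}$ is feasible. This gives the upper bound.

For the lower bound, let $K=\{x:x^\top G^{-1}x\le t\}$. Let $\gamma$ be the $N(0,G)$ density, and let $c$ be its value on the boundary of $K$. Since $G\in\mathcal S$, every feasible $\phi$ satisfies $\int\phi\gamma\ge\int_K\gamma$. Therefore
$$c\left\{\int\phi-\operatorname{vol}(K)\right\}\ge\int(\phi-\mathbf 1_K)(c-\gamma)\ge0,\tag{S7}$$
because the last integrand is nonnegative. As $\operatorname{vol}(K)=\omega(\det G)^{1/2}$, the lower bound follows. When $\kappa\Gamma\le1$ we have $M=G$, and Theorem 3 shows that $\hat{\mathcal E}$ attains the bound. ∎

### S1.6 Proof of Theorem 5

Order the coordinates so that $u_1=u_+$ and $u_2=u_-$, and put $w_i=u_i(1-u_i)$. Let $O_\epsilon$ rotate the first two coordinates by the angle $\epsilon$. For $\xi\sim N(0,I)$, set
$$\eta=L\{U\xi+(I-U)O_\epsilon\xi\}.$$
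By (2), its covariance $\Sigma$ belongs to $\mathcal S$, and $\Sigma$ is nonsingular for small $\epsilon$.

The matrix $H=L^{-1}\Sigma L^{-\top}-I$ vanishes outside its leading $2\times2$ block. Within this block,
$$H_{ii}=-2w_i(1-\cos\epsilon),\qquad |H_{12}|=(u_1-u_2)|\sin\epsilon|.$$
Thus
$$\operatorname{tr}H=-(w_1+w_2)\epsilon^2+O(\epsilon^4),\qquad \operatorname{tr}(H^2)=2(u_1-u_2)^2\epsilon^2+O(\epsilon^4).$$

By (S1), $\Pr(\eta^\top G^{-1}\eta>t)=\mathbb Eg(1+\theta^\top H\theta)$. We have $g'(1)=a\alpha$ and $g''(1)=a\alpha(t-d-2)/2$. The first two spherical moments are
$$\mathbb E(\theta^\top H\theta)=\frac{\operatorname{tr}H}{d},\qquad\mathbb E\{(\theta^\top H\theta)^2\}=\frac{(\operatorname{tr}H)^2+2\operatorname{tr}(H^2)}{d(d+2)}.$$
Taylor's formula now gives
$$\Pr(\eta^\top G^{-1}\eta>t)=\alpha+\frac{a\alpha}{d}(w_1+w_2)(\kappa_0\Gamma_0-1)\epsilon^2+O(|\epsilon|^3).$$
If $\kappa_0\Gamma_0>1$, this exceeds $\alpha$ for small $\epsilon\ne0$. Hence $\mathbf 1_K$ is not feasible.

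By Lemma S4, some feasible $\phi$ has integral $\nu$. If $\nu=\operatorname{vol}(K)$, then (S7) would force $\phi=\mathbf 1_K$ almost everywhere, which is impossible. Therefore $\nu>\omega(\det G)^{1/2}$. ∎
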